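# One functional equation and two residues: the two-level density of quadratic $L$-functions over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bui, Florea and Keating showed that, for lengths $N<4g$, the one- and two-level densities in the hyperelliptic ensemble agree with the Type-0 and Type-I terms of the Ratios Conjecture. We give a short proof. The generating series over squarefree discriminants is self-dual, and the Type-I terms are two residues of the first term of the dual series. The proof works for every odd $q$ and improves the secondary error from $Nq^{-g/2}$ to $q^{-g+\varepsilon g}$.

## 1. Statement and background

Fix an odd prime power $q$. Polynomials in $\mathbb F_q[t]$ are monic, $P$ denotes a prime, $d(f)$ is the degree of $f$, and $|f|=q^{d(f)}$. Let $\mathcal H$ be the set of squarefree polynomials and $\mathcal H_d$ the subset of degree $d$. Write $\langle\cdot\rangle$ for the average over $\mathcal H_{2g+1}$, which has $(q-1)q^{2g}$ elements. With $\chi_D(f)=\left(\frac Df\right)$, put
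$$a_n(D)=q^{-n/2}\sum_{d(f)=n}\Lambda(f)\chi_D(f)\qquad(n\ge1).$$
The densities studied in [BFK] are
$$I_1(N;\alpha)=\sum_{n\le N}q^{-n\alpha}\langle a_n\rangle,\qquad I_2(N;\alpha,\beta)=\sum_{m+n\le N}q^{-m\alpha-n\beta}\langle a_ma_n\rangle .$$

**Convention.** In a formula involving a prime $P$, we write $p=|P|$ and $X,Y,Z,W$ for $x^{d(P)},y^{d(P)},z^{d(P)},w^{d(P)}$.

Let $\kappa(f)=\prod_{P\mid f}\frac p{p+1}$ if $f$ is a square, and $\kappa(f)=0$ otherwise. The Type-0 term of the Ratios Conjecture is
$$R_0(x,y)=\sum_{m,n\ge1}\delta(m,n)x^my^n,\qquad \delta(m,n)=q^{-(m+n)/2}\sum_{d(f)=m,\ d(h)=n}\Lambda(f)\Lambda(h)\kappa(fh).$$
The Type-I term is
$$R_{\rm I}(x,y)=x^{2g}A(x)T(x,y)+y^{2g}A(y)T(y,x),$$
where
$$A(x)=\frac{1-qx^2}{(q-1)(1-x^2)},\qquad T(x,y)=\sum_Pd(P)\,\frac{(p-1)X^2Y^2+pXY(1-X^2)}{(p^2X^2-1)(1-Y^2/p)} .$$
In the region $q^{-1/2}<|x|,|y|<1$, the series $T$ converges when $|y|<|x|$. We show in §5 that $T$ continues meromorphically to the whole region and that $R_{\rm I}$ is holomorphic there. Section 7 translates this notation into that of [BFK].

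**Theorem.** *Fix $C>0$ and $0<\varepsilon\le1/8$. Let $g$ be large, $|\alpha|,|\beta|\le C/g$ and $1\le N<4g$. Then*
$$\begin{aligned}I_2(N;\alpha,\beta)={}&\frac1{2\pi i}\oint_{|u|=q^{-\varepsilon}}(R_0+R_{\rm I})(uq^{-\alpha},uq^{-\beta})\,\frac{du}{u^{N+1}(1-u)}\\&+O\Big(\big(N^2+N(4g-N)^{3/2}\big)q^{N/2-2g}+q^{-g+4\varepsilon g}\Big),\end{aligned}\tag{1}$$
$$\begin{aligned}I_1(N;\alpha)={}&\sum_{1\le j\le\min(N/2,\,g)}q^{-2j\alpha}-\sum_P\frac{d(P)}{(p^{1+2\alpha}-1)(p+1)}+\mathbf 1_{N\ge2g}\frac{q^{-2g\alpha}}{q-1}\\&+O\big(Nq^{N/2-2g}+q^{-g}+Nq^{-N/2}\big).\end{aligned}\tag{2}$$
*Implied constants depend only on $q$, $C$ and $\varepsilon$.*

### Previous results

Rudnick [R] evaluated $\langle a_n\rangle$ with error $O(nq^{n/2-2g}+gq^{-g})$, which essentially gives (2). He also stated the leading behaviour of $\langle a_ma_n\rangle$. Entin, Roditty-Gershon and Rudnick [ERR] treated higher level densities at leading order. Bui and Florea [BF] found lower order terms in the one-level density and computed the pair correlation.

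Bui, Florea and Keating [BFK] obtained the main terms of (1) and (2) for prime $q\equiv1\pmod4$. Theirs is the only proof I know of the two-level formula for all such $q$. Later cases of the Ratios Conjecture need larger shifts [BFK2], or need large $q$ and homological stability [W]; see also [LLOP]. The formulas of [AS] are conditional.

### What is new

The proof in [BFK] sieves out the squarefree condition, applies Poisson summation, evaluates generalized Gauss sums, and counts square frequencies under coprimality conditions. It splits the off-diagonal terms into five families, by the parities of the exponents and the relative size of the two primes. These are evaluated in further subcases and then matched with the conjecture, after some extra terms cancel.

Here the sum stays over squarefree polynomials, and there are three steps.

1. The sum over squarefree $D$ equals a dual sum over squarefree $V$ (§3).
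2. The only square in the dual sum is $V=1$, and Weil's bound controls the other terms (§4).
3. The term $V=1$ is the integral of $w^{2g}A(w)T(w,x)T(w,y)\,dw/w$. Its residues at $w=x$ and $w=y$ are the two halves of $R_{\rm I}$ (§5).

These steps prove (2), and they prove (1) with the factor $N^3$ in front of $q^{N/2-2g}$. Section 6 serves only to lower that factor.

Using the functional equation in place of Poisson summation follows Rudnick [R]. Swap terms arise as residues in the multiple Dirichlet series method, as in Čech [C]. Conrey and Rodgers [CR] obtain one-swap terms for long Dirichlet polynomials over $\mathbb Q$.

### The power of $N$

The error printed in [BFK] for (1) is $O(N^2q^{N/2-2g}+Nq^{-g/2})$, but the argument given there does not yield the exponent $2$. Their §7.2 carries the bound over from §7.1, where Weil's bound is applied to one prime sum. In §7.2 it must be applied to two prime sums, each costing a factor of about $N-2g$, and about $N$ pairs of degrees contribute equally. So when $N-2g\asymp g$ that argument gives at best $N^3q^{N/2-2g}$.

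Our factor is $O(N^{5/2})$ for $N\ge g$, so (1) is stronger than what that argument proves. It also implies the bound as printed when $N\le3g-3\log_qg$ and when $N\ge4g-g^{2/3}$. The second range is the one that decides how close to $4g$ the formula remains asymptotic. Between these ranges our bound exceeds the printed one by a factor $O(N^{1/2})$, and I do not prove the printed exponent there.

## 2. Classical facts

We use three standard results; see [Ro] or [R].

* **Prime polynomial theorem.** We have $\sum_{d(f)=n}\Lambda(f)=q^n$. Proper prime powers contribute $O(q^{n/2})$ to this sum.
* **Reciprocity.** If $d(f)$ is even, then $\chi_D(f)=\chi_f(D)$.
* **Weil's theorem and the functional equation.** For $1\ne V\in\mathcal H$,
$$L(z,\chi_V)=\prod_P(1-\chi_V(P)Z)^{-1}=(1-z)^\lambda\prod_j(1-\sqrt q\,e^{i\theta_j}z).$$
Here $\lambda=1$ if $d(V)$ is even and $\lambda=0$ otherwise. The $d(V)-1-\lambda$ angles $\theta_j$ are real and come in pairs $\pm\theta$.

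Consequently, for $V\neq1$,
$$a_n(V)=-\sum_je^{in\theta_j}-\lambda q^{-n/2},\qquad |a_n(V)|<d(V).\tag{3}$$
**From now on $w=1/(qz)$**, so that $ZW=1/p$. For $V\in\mathcal H$ of even degree,
$$\frac{L(z,\chi_V)}{1-z}=(qz^2)^{d(V)/2-1}\,\frac{L(w,\chi_V)}{1-w}.\tag{4}$$
This also holds for $V=1$, where $L(z,\chi_1)=1/(1-qz)$.

Put $M_d(m,n)=q^{-d}\sum_{V\in\mathcal H_d}|a_m(V)a_n(V)|$ for $d\ge1$, and $M_d(m,n)=0$ for $d\le0$.

**Lemma 1.** *We have $\delta(m,n)\ll m+n$. Also $M_d(n,n)\ll n$ if $d\ge2n$, and $M_d(m,n)\ll mn$ for all $d$.*

*Proof.* Let $f,h$ be prime powers of degrees $m,n$, and let $k=m+n$. If $fh$ is a square, then $f$ and $h$ are both squares or are powers of the same prime. Hence
$$q^{-k/2}\sum_{fh=\square}\Lambda(f)\Lambda(h)\le1+q^{-k/2}\sum_{d(P)\le k/2}d(P)^2\ll k,$$
which bounds $\delta$.

If $d\ge2n$, extend the sum defining $M_d(n,n)$ to all $V$ of degree $d$ and open the square. These $V$ are equidistributed modulo $fh$, so only the terms $fh=\square$ survive, and $M_d(n,n)\ll n$. If $d<2n$, then (3) gives $M_d(n,n)\le4n^2$. Cauchy–Schwarz gives the last claim. ∎

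## 3. The functional equation

For $V\in\mathcal H$, define rational functions $\tau_f(V)$ of $z$, multiplicative in $f$, by
$$(1-Z^2)\,\tau_{P^e}(V)=\begin{cases}\chi_V(P)\,p^{1/2}Z(1-W^2)&e\text{ odd},\\ 1-1/p&e\ge2\text{ even},\ P\nmid V,\\ 1-pZ^2&e\ge2\text{ even},\ P\mid V.\end{cases}$$

**Lemma 2.** *Let $d(f)$ be even. Then $F_f(z)=\sum_{D\in\mathcal H}\chi_D(f)z^{d(D)}$ is a rational function, and for $|z|>1$,*
$$F_f(z)=-\frac{1-z}{1-w}\sum_{V\in\mathcal H}\tau_f(V)\,w^{d(V)}.$$

*Proof.* Write $f=f_0s^2$ with $f_0$ squarefree, and let $\psi=\chi_{f_0}$. By reciprocity and $\prod_P(1-Z^2)=1-qz^2$,
$$F_f(z)=\prod_{P\nmid f}(1+\psi(P)Z)=(1-qz^2)L(z,\psi)\prod_{P\mid f}\frac{1-\psi(P)Z}{1-Z^2}.\tag{5}$$
Apply (4) and the identity $1-qz^2=-qz^2(1-qw^2)$. For $|z|>1$ we have $|w|<1/q$, so $(1-qw^2)L(w,\psi)$ is given by its Euler product. Thus
$$F_f(z)=-\frac{1-z}{1-w}\prod_{P\mid f_0}\frac{p^{1/2}Z(1-W^2)}{1-Z^2}\prod_{\substack{P\mid f\\P\nmid f_0}}\frac{(1-\psi(P)Z)(1+\psi(P)W)}{1-Z^2}\prod_{P\nmid f}(1+\psi(P)W).$$
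The middle numerator equals $(1-1/p)+(1-pZ^2)\psi(P)W$. Multiply out, and let $V$ be the product of the primes at which the term with $\psi(P)W$ is chosen. Since $\psi(V)=\chi_V(f_0)$, the formula follows. ∎

The dual counterpart of $a_n$, and its value at $V=1$, are
$$b_n(V)=q^{-n/2}\sum_{d(f)=n}\Lambda(f)\tau_f(V),\qquad T_n(w)=b_n(1).$$

**Lemma 3.**

(a) *$T_n(-w)=(-1)^nT_n(w)$, and the Laurent coefficients of $T_n$ in $|w|>1/q$ have absolute sum $O(1)$.*

(b) *$T_n(w)=w^{-n}+O(1+|\sqrt q\,w|^{-n})$ for $q^{-3/4}\le|w|\le1$.*

(c) *$\sum_{n\ge1}T_n(w)y^n=T(w,y)$ for $q^{-1/2}\le|w|\le1$ and $|y|<|w|$.*

*Proof.* Since $Z=1/(pW)$,
$$\tau_{P^e}(1)=\frac{p^{-1/2}(W^{-1}-W)}{1-(pW)^{-2}}\quad(e\text{ odd}),\qquad \tau_{P^e}(1)=\frac{1-1/p}{1-(pW)^{-2}}\quad(e\text{ even}).\tag{6}$$
The primes of degree $n$ therefore contribute $(w^{-n}-w^n)/(1-(qw)^{-2n})$ to $T_n$, multiplied by a constant $1+O(q^{-n/2})$. For proper prime powers, the weights $q^{-n/2}\Lambda(f)$ sum to $O(1)$. Parts (a) and (b) now follow from (6). For (c), sum $d(P)p^{-e/2}Y^e\tau_{P^e}(1)$ over odd and even $e$. The two geometric series add up to the summand of $T(w,y)$. ∎

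## 4. The term $V=1$

Integrating over any circle about $0$ in $1/q<|w|<1$, define
$$\gamma(m,n)=\frac1{2\pi i}\oint w^{2g}A(w)T_m(w)T_n(w)\frac{dw}w .$$

**Proposition 4.** *If $k=m+n<4g$, then*
$$\langle a_ma_n\rangle=\delta(m,n)+\gamma(m,n)+O(g^2q^{k/2-2g}).$$

*Proof.* If $k$ is odd, then $\delta=\gamma=0$ by parity. Also $q^{n/2}a_n(D)$ is the sum over $\xi\in\mathbb F_{q^n}$ of the quadratic character of $D(\xi)$ in $\mathbb F_{q^n}$. So for a nonsquare $c\in\mathbb F_q$, the permutation $D(t)\mapsto c^{-2g-1}D(ct)$ of $\mathcal H_{2g+1}$ multiplies $a_n$ by $(-1)^n$. Hence $\langle a_ma_n\rangle=0$.

Now let $k$ be even, and let $f,h$ run over prime powers of degrees $m,n$. Consider the rational functions
$$\Phi(z)=\sum_{D\in\mathcal H}a_m(D)a_n(D)z^{d(D)}=q^{-k/2}\sum_{f,h}\Lambda(f)\Lambda(h)F_{fh}(z),\qquad\Psi(z)=-\frac{1-z}{1-w}T_m(w)T_n(w).$$
Expand $\Phi-\Psi=\sum_{r\in\mathbb Z}E_rz^r$ in the annulus $1/q<|z|<1$.

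*The direct bound.* By (5), the only possible pole of $\Phi$ in $|z|<1$ is $z=1/q$, with polar part $(1-1/q)\delta(m,n)/(1-qz)$. The function $T_mT_n$ is even, and the odd part of $-\frac{1-z}{1-w}$ is $\frac{z-w}{1-w^2}=(q-1)zA(w)$. So for odd $r$,
$$E_r=\sum_{D\in\mathcal H_r}a_m(D)a_n(D)-(q-1)q^{r-1}\Big(\delta(m,n)+[w^{1-r}]\,AT_mT_n\Big).$$
Here $[w^j]$ denotes a Laurent coefficient, and the sum is empty if $r<0$. In particular, **the error in the proposition is exactly $E_{2g+1}/|\mathcal H_{2g+1}|$.** Since $A$ has bounded Taylor coefficients, Lemmas 1 and 3(a) give
$$E_r\ll q^r\big(k+M_r(m,n)\big)\qquad(r\text{ odd}).\tag{7}$$

*The dual bound.* Let $K=(1-z^{2m})(1-z^{2n})$ and
$$G=K\cdot(\Phi-\Psi)=\sum_rG_rz^r,\qquad G_r=E_r-E_{r-2m}-E_{r-2n}+E_{r-2k}.$$
The factor $K$ clears all the denominators $1-Z^2$, so $G$ is holomorphic in $|z|>1/q$. We may therefore compute $G_r$ in $|z|>1$, where Lemma 2 applies.

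Write $\mathcal O(B)$ for a Laurent polynomial $\sum_ic_i(V)z^i$ with $\sum_i\sup_V|c_i(V)|\ll B$. Such bounds add and multiply. If $P^e$ has degree $n$, then $(1-z^{2n})/(1-Z^2)$ has $e$ terms. Hence $(1-z^{2n})\tau_{P^e}(V)$ is $\mathcal O(ep^{1/2})$ for odd $e$ and $\mathcal O(ep)$ for even $e$. It follows that
$$(1-z^{2n})\,b_n(V)=q^{n/2}\big(a_n(V)z^n+\mathcal O(1)\big).\tag{8}$$
Indeed, the primes contribute $q^{n/2}z^n(1-w^{2n})(a_n(V)+O(1))$, where trivially $|a_n(V)|\le q^{n/2}$. The proper powers contribute $\mathcal O\big(q^{-n/2}\sum_{2\le e\le n}e\,q^{2n/e}\big)=\mathcal O(q^{n/2})$.

Next, $\tau_{fh}=\tau_f\tau_h$ unless $f=P^i$ and $h=P^j$ for a single prime $P$. In that case $K\tau_{fh}$ and $K\tau_f\tau_h$ are both $\mathcal O(ij\,q^{k/2})$, and $ij\Lambda(f)\Lambda(h)=mn$. There are $O(q^{k/2}/k)$ such primes, since $d(P)\le k/2$. Hence
$$Kq^{-k/2}\sum_{f,h}\Lambda(f)\Lambda(h)\tau_{fh}(V)=Kb_m(V)b_n(V)+\mathcal O(kq^{k/2}).$$

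Now apply Lemma 2 to $\Phi$. Subtracting $\Psi$ removes the term $b_m(1)b_n(1)$, and (8) gives
$$G=-q^{k/2}\frac{1-z}{1-w}\bigg[\mathcal O(k)+\sum_{1\ne V\in\mathcal H}\frac{z^{-d(V)}}{|V|}\Big(a_m(V)a_n(V)z^k+a_m(V)\mathcal O(1)+a_n(V)\mathcal O(1)+\mathcal O(k)\Big)\bigg].$$
For every $d\ge1$, Lemma 1 and Cauchy–Schwarz give $q^{-d}\sum_{V\in\mathcal H_d}(|a_m(V)|+|a_n(V)|)\ll k$. So for every $d\in\mathbb Z$, the coefficient of $z^{k-d}$ in the square bracket is $\ll M_d(m,n)+k$. Expanding $1/(1-w)=\sum_{l\ge0}(qz)^{-l}$, we obtain
$$G_r\ll q^{k/2}\Big(k+\sum_{l\ge0}q^{-l}M_{k+1-r-l}(m,n)\Big).\tag{9}$$

*Conclusion.* By (7), (9) and Lemma 1, we have $G_r\ll mn\min(q^r,q^{k/2})$ for odd $r$. Dividing $G$ by $K$ in the annulus gives
$$E_{2g+1}=\sum_{i,j\ge0}G_{2g+1-2im-2jn}.\tag{10}$$
Put $\Delta=2g-k/2\ge1$ and $\rho=q^{-2/\Delta}$. Since $\min(v,1)\le v^{1/\Delta}$ for $v>0$,
$$\min(q^{2g+1-2s},q^{k/2})\ll q^{k/2}\rho^s.\tag{11}$$
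Therefore
$$E_{2g+1}\ll\frac{mn\,q^{k/2}}{(1-\rho^m)(1-\rho^n)}\ll(m+\Delta)(n+\Delta)\,q^{k/2}\ll g^2q^{k/2}.\qquad∎$$

The same proof applies to a single factor $a_n$. Delete everything indexed by $m$, so that $k=n$, $K=1-z^{2n}$, and no common primes occur. Then $G_r\ll n\min(q^r,q^{n/2})$ for odd $r$, and for $n<4g$,
$$\langle a_n\rangle=q^{-n/2}\sum_{d(f)=n}\Lambda(f)\kappa(f)+\frac1{2\pi i}\oint w^{2g}A(w)T_n(w)\frac{dw}w+O(gq^{n/2-2g}).\tag{12}$$

## 5. Two residues

**The two-level density.** By Lemma 3(c),
$$T(w,y)=\frac y{w-y}+\sum_{n\ge1}\big(T_n(w)-w^{-n}\big)y^n .$$
By Lemma 3(b), the last series has bounded coefficients when $q^{-1/2}\le|w|\le1$. This continues $T$ to all such $w$ and all $|y|<1$, with a single pole at $w=y$.

Let $q^{-1/2}<|x|,|y|<s<1$ with $x\ne y$. Summing under the integral sign gives
$$\sum_{m,n\ge1}\gamma(m,n)x^my^n=\frac1{2\pi i}\oint_{|w|=s}w^{2g}A(w)T(w,x)T(w,y)\frac{dw}w.$$
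Shrink the circle to $|w|=q^{-1/2}$. The residue at $w=x$ is $x^{2g}A(x)T(x,y)$, and the residue at $w=y$ is $y^{2g}A(y)T(y,x)$. Estimating the new integral trivially, we get
$$\sum_{m,n\ge1}\gamma(m,n)x^my^n=R_{\rm I}(x,y)+O\Big(\frac{q^{-g}}{(1-|x|)(1-|y|)}\Big).\tag{13}$$
The left side and the new integral are holomorphic across $x=y$. Hence so is $R_{\rm I}$, and (13) holds there too.

Add $R_0$ to both sides, put $x=uq^{-\alpha}$ and $y=uq^{-\beta}$, and integrate against $du/(2\pi i\,u^{N+1}(1-u))$ on $|u|=q^{-\varepsilon}$. This shows that the main term of (1) equals
$$\sum_{m+n\le N}q^{-m\alpha-n\beta}\big(\delta(m,n)+\gamma(m,n)\big)+O(q^{-g+4\varepsilon g}).$$
The weights $q^{-m\alpha-n\beta}$ are bounded. By Proposition 4, the sum differs from $I_2(N;\alpha,\beta)$ by
$$\ll Ng^2q^{N/2-2g}\ll N^3q^{N/2-2g}+q^{-g}.$$
This proves (1) with the factor $N^3$.

**The one-level density.** In (12), take $|w|=q^{-3/4}$ and replace $T_n(w)$ by $w^{-n}$. By Lemma 3(b), the total cost over $n\le N$ is $\ll q^{N/4-3g/2}\le q^{-g}+q^{N/2-2g}$. The integral becomes the coefficient of $w^n$ in
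$$w^{2g}A(w)=\frac{w^{2g}}{q-1}-\sum_{j>g}w^{2j}.$$
The first term of (12) vanishes for odd $n$. For $n=2j$ it equals $1-q^{-j}\sum_{d(P)\mid j}d(P)/(p+1)$. Multiply by $q^{-n\alpha}$ and sum over $n\le N$. Extending the resulting prime sum to all $j$ costs $O(Nq^{-N/2})$. Since $gq^{N/2-2g}\ll Nq^{N/2-2g}+q^{-g}$, this proves (2). ∎

## 6. Lowering the power of $N$

To obtain (1) as stated, we sum the errors of Proposition 4 more carefully. The terms with $k<2g$ contribute $O(g^3q^{-g})$, and odd $k$ contribute nothing. As $4g-k\le(4g-N)(1+N-k)$ for $k\le N$, it suffices to prove
$$\sum_{m+n=k}|E_{2g+1}|\ll(k^2+k\Delta^{3/2})\,q^{k/2}+g^5q^g\qquad(k\text{ even},\ 2g\le k<4g).\tag{14}$$
We use (10), and may assume $n\le m$.

*The term $i=j=0$.* By (9) and Cauchy–Schwarz, this term contributes $O(k^2q^{k/2})$ provided that
$$\sum_{n\le k}M_d(n,n)\ll kd\qquad(1\le d\le k).$$
This follows from the classical majorant argument (compare [M, Chapter 7]). For $V\in\mathcal H_d$, let $c_n=\sum_je^{in\theta_j}$ and $H=\lceil d/2\rceil$. The Fejér kernel $\mathcal F_H$ is nonnegative, so
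$$\sum_{|l|<H}\Big(1-\frac{|l|}H\Big)|c_{s+l}|^2=\sum_{j,j'}e^{is(\theta_j-\theta_{j'})}\mathcal F_H(\theta_j-\theta_{j'})$$
is largest at $s=0$. Covering $[1,k]$ by $O(k/d)$ intervals $|n-s|\le H/2$ gives
$$\sum_{1\le n\le k}|c_n|^2\ll\frac kd\sum_{0\le n<H}|c_n|^2.$$
Now $c_0<d$, and $c_n=-a_n(V)+O(1)$ by (3). Since $2n\le d$ for $n<H$, Lemma 1 shows that the last sum is $O(d^2)$ on average over $V$. This proves the required bound.

*The other terms.* Here $r\le2g+1-2n$. Lemma 1 gives $M_d(m,n)\ll k\sqrt n$ for $d\ge2n$, and $M_d(m,n)\ll k^2$ always. An index $d<2n$ occurs in (7) only if $r\le g$. It occurs in (9) only if $l>k-2g$, and such $l$ contribute $\ll k^2q^{2g-k/2}\le k^2q^g$. Using (7) for $r\le k/2$ and (9) for $r>k/2$, we get
$$G_r\ll k\sqrt n\,\min(q^r,q^{k/2})+k^2\min(q^r,q^g).$$
Summed over $i,j,n$, the second term gives $O(g^5q^g)$.

For the first term, note that $m\ge\max(n,\Delta)$, so $\sum_{(i,j)\ne(0,0)}\rho^{im+jn}\ll\sum_{j\ge1}\rho^{jn}$. By (11), its total is
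$$\ll kq^{k/2}\sum_{j,n\ge1}\sqrt n\,\rho^{jn}\ll kq^{k/2}\sum_{j\ge1}(\Delta/j)^{3/2}\ll k\Delta^{3/2}q^{k/2}.$$
This proves (14) and completes the proof of the Theorem. ∎

## 7. Dictionary with [BFK]

This section is not used in the proof. Put $x=uq^{-\alpha}$ and $y=uq^{-\beta}$.

**Type 0.** Summing separately over even and odd exponents gives
$$R_0(x,y)=S(x)S(y)+\sum_P\frac{d(P)^2\,pXY}{(p-X^2)(p-Y^2)}\Big(1-\frac1{p+1}+\frac{XY}{(p+1)^2}\Big),$$
$$S(x)=\frac{x^2}{1-x^2}-\sum_P\frac{d(P)X^2}{(p-X^2)(p+1)}.$$
By the identity $(p-XY)^2-(p-X^2)(p-Y^2)=p(X-Y)^2$, this is their $R_1(u,\alpha,\beta)$, once two misprints are corrected. Their $\mathcal B$ should carry a minus sign, as it does in their §3. Their $u^2(\mathcal Z'/\mathcal Z)'(u)$ should be read as the prime sum with which their §6 equates it.

For prime powers $f,h$ with $fh$ a square, Cauchy's estimate for (5) on $|z|=q^{-\varepsilon}$ gives $\langle\chi_D(fh)\rangle=\kappa(fh)+O(q^{-2g+2\varepsilon g})$. So, as in [BFK], the diagonal terms account for $R_0$ and the remaining terms account for $R_{\rm I}$.

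**Type I.** In their Conjecture 5.3, $\mathcal A_2(u)=A(\sqrt q\,u)$ and $\mathcal T_2(u,v)=T(\sqrt q\,u,\sqrt q\,v)$. Hence their $R_2+R_3$ is $R_{\rm I}(x,y)$.

Instead of continuing $T$ analytically, they replace the primes with $d(P)\ge g$ by the formal sum of the geometric series $\sum_{n\ge g}(y/x)^n$. The two conventions agree within their error term. Indeed, on $|u|=q^{-(C+1)/g}$ the primes of degree $n$ contribute
$$(y/x)^n-(xy)^n+y^{2n}+O(q^{-n/2+2Cn/g})$$
to $T$. So the two versions of $T$ differ by $u^{2g}$ times a power series in $u$, plus $O(q^{-g/2})$. The first part contributes nothing to (1), because $N<4g$. The second contributes $O(gq^{-g/2})$, because $\oint|A(x)|\,|1-u|^{-1}|du|\ll g$.
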